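# A short proof of sharp well-posedness for the periodic Majda–Biello system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang studied how the mean of the data affects the Sobolev threshold for analytic well-posedness of the periodic Majda–Biello system. We give a short, self-contained proof of both well-posedness and sharpness. Solutions are constructed by contraction in a space where each Fourier coefficient, after removal of the linear flow, is $\frac12$-Hölder in time. The argument treats all parameters at once and uses no Fourier restriction norms, Strichartz estimates, normal forms or rescaling. It gives a necessary and sufficient condition, which also decides the endpoint and corrects a sign in the formula for the threshold.

## 1. Introduction

Fix $\alpha\in(0,4]\setminus\{1\}$ and $\beta\in\mathbb R$. On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider

$$
u_t+u_{xxx}+vv_x=0,\qquad v_t+\alpha v_{xxx}+\beta v_x+(uv)_x=0, \tag{1}
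$$

with real data in $\mathcal H^s=H^s_0(\mathbb T)\times H^s(\mathbb T)$, where the subscript $0$ means zero mean. This is the Majda–Biello system [MB] for data whose first component has mean $\beta$, after that mean is subtracted.

By a *solution map* we mean a map $\Phi$ from a subset of $\mathcal H^s$ to $C([0,T];\mathcal H^s)$ that returns the smooth solution whenever one exists on $[0,T]$.

- The system is *analytically well-posed* if every ball carries an analytic solution map whose values solve (1), with $T>0$ depending on the ball.
- It is *$C^p$ well-posed* if some neighbourhood of $0$ carries a $C^p$ solution map, for some $T>0$.

We write $\langle x\rangle=\max(1,|x|)$ and $\|f\|_{H^s}^2=\sum\langle k\rangle^{2s}|\hat f(k)|^2$. Implicit constants may depend on $\alpha,\beta,s$.

### Known results

Put

$$
R=\sqrt{12/\alpha-3},\qquad c_1=\tfrac12+\tfrac R6,\qquad c_2=\tfrac12-\tfrac R6,\qquad \lambda=\frac{\beta}{\alpha R}\quad(\text{for }\alpha<4).
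$$

Following [WY], a real number $c$ has *$\gamma$-biased type $\theta$* if there is $K>0$ such that

$$
\Big|c-\frac mk+\frac{\gamma}{k^2}\Big|\ge \frac{K}{|k|^{2+\theta}}
$$

for all integers $m,k$ with $|k|$ sufficiently large. Let $\nu_\gamma(c)$ be the infimum of such $\theta$, with $\inf\emptyset=\infty$.

Oh [Oh] found the threshold for $\beta=0$ and discovered its Diophantine nature. Wang and Yang [WY, Theorems 1.1, 1.2, 1.4, 1.5] treated general $\beta$. With $s_{\alpha,\beta}=\max\{\nu_\lambda(c_1),\nu_\lambda(c_2)\}$, their statements are as follows.

| Parameters | Analytically well-posed | Below this threshold |
|---|---|---|
| $\alpha=4$, $\beta=3d^2$ with $d\in\mathbb Z$ | $s\ge1$ | not $C^2$ |
| $\alpha=4$, other $\beta$ | $s\ge\frac12$ | not $C^3$ |
| $\alpha<4$, $\beta\ne0$, $R\in\mathbb Q$ | $s\ge\frac12$ | not $C^3$ |
| $\alpha<4$, $\beta\ne0$, $R\notin\mathbb Q$, $s_{\alpha,\beta}\ge1$ | $s\ge1$ | not $C^3$ |
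| $\alpha<4$, $\beta\ne0$, $R\notin\mathbb Q$, $s_{\alpha,\beta}<1$ | $s>\frac{1+s_{\alpha,\beta}}2$ | not $C^3$ |

They also state that, for fixed $\beta$ and almost every $\alpha$, the system is analytically well-posed for all $s>\frac12$.

Their proof, like Oh's, rescales the torus and works in the spaces $X^{s,1/2}$, $Y^s$, $Z^s$ of [B1, CKSTT]. It uses the linear theory of these spaces, Bourgain's $L^4$ estimate, a case analysis in frequency and modulation, and a counting argument for the $L^1_\tau$ part of the norm. The cases $\alpha=4$ and $\alpha<4$ are handled separately, and ill-posedness is proved in five cases. I know of no other proof. The later global theory for $\beta=0$ [WY2] uses the same framework.

### Results

Let $\Gamma=\{(k,m,n)\in\mathbb Z^3: k=m+n\neq0\}$ and $\omega(m)=\alpha m^3-\beta m$. With $k=m+n$, the resonance function is

$$
H=H(m,n)=k^3-\omega(m)-\omega(n)=kQ,\qquad Q=Q(m,n)=(1-\alpha)k^2+3\alpha mn+\beta .
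$$

**Theorem 1.** *For every $s\in\mathbb R$ the following are equivalent.*

*(a) The system (1) is analytically well-posed in $\mathcal H^s$.*

*(b) It is $C^3$ well-posed in $\mathcal H^s$.*

*(c) The resonance function satisfies*

$$
|k|^{2-2s}\lesssim\langle H\rangle\quad\text{on }\Gamma. \tag{$D_s$}
$$

*These conditions force $s\ge\frac12$. When they hold, data of norm less than $r$ have lifespan $T\gtrsim\langle r\rangle^{-2}$. Moreover, $C^2$ well-posedness in $\mathcal H^s$ implies $(D_{(1+s)/2})$.*

**Theorem 2.** *Let $S$ be the set of $s$ for which (a)–(c) hold. Then $[1,\infty)\subset S\subset[\frac12,\infty)$. If $S=[1,\infty)$, then (1) is not $C^2$ well-posed for any $s<1$. Furthermore:*

*(i) If $\alpha=4$, then $S=[1,\infty)$ when $\beta=3d^2$ with $d\in\mathbb Z$, and $S=[\frac12,\infty)$ otherwise.*

*(ii) If $\alpha<4$, $R\in\mathbb Q$ and $\beta\ne0$, then $S=[\frac12,\infty)$.*

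*(iii) If $\alpha<4$, a number $s\in[\frac12,1)$ lies in $S$ if and only if $c_1$ has $\lambda$-biased type $2s-1$. Also $\nu_\lambda(c_1)\ge0$, so $S$ is a half-line with*

$$
\inf S=\min\Big\{1,\frac{1+\nu_\lambda(c_1)}2\Big\}.
$$

*(iv) For each $\beta$ and almost every $\alpha$, we have $S\supset(\frac12,\infty)$.*

Since $\nu_\lambda(c_1)\le s_{\alpha,\beta}$, Theorem 2 contains every well-posedness statement above. It also contains the ill-posedness statements in the first three rows of the table, and Oh's thresholds for $\beta=0$.

The ill-posedness statements in the last two rows need a sign correction. The roots of $Q$ are expanded in [WY] as $c_1k+\lambda/k+\cdots$ and $c_2k-\lambda/k+\cdots$, so the bias attached to $c_2$ should be $-\lambda$. The substitution $m\mapsto k-m$ gives

$$
\nu_{-\gamma}(c_2)=\nu_\gamma(c_1). \tag{2}
$$

The corrected index $\max\{\nu_\lambda(c_1),\nu_{-\lambda}(c_2)\}$ therefore equals $\nu_\lambda(c_1)$, and (iii) proves the last two rows with this index. With the printed index, [WY, Theorem 1.5] is false for $(\alpha,\beta)=(2,-1)$, as we show in Section 4.

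### What is new

The main contribution is the proof. Well-posedness, including all endpoints, follows from one elementary integral estimate, one elementary sum, and Cauchy–Schwarz. Failure of $C^3$ regularity follows from a single test of the third derivative. The only arithmetic theorem used is Dirichlet's approximation theorem. The endpoint criterion in (iii) and the sign correction are by-products.

Several ideas are borrowed. Writing the equation for the Fourier coefficients with the linear flow removed is standard; see [BIT]. The weight $\langle H\rangle^{-1/2}$ is familiar from $X^{s,1/2}$ estimates and from infinite normal form expansions [K]. Disproving smoothness through Picard iterates goes back to Bourgain [B2], and the use of nearly resonant modes for this system comes from [Oh, WY].

Hölder regularity in time was used for KdV by Gubinelli [G], through rough paths. It was used through Young integrals for modulated equations in [CGLLO], and for the modulated Majda–Biello system in [AGT]. The theorem in [AGT] assumes

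$$
\Big|\int_{t'}^te^{ihw(\tau)}d\tau\Big|\lesssim\langle h\rangle^{-\rho}|t-t'|^\gamma\quad\text{with }\rho\ge\tfrac12,\ \gamma>\tfrac12 .
$$

This excludes our case $w(t)=t$, where necessarily $\rho+\gamma\le1$. Our observation is that the borderline case $\rho=\gamma=\frac12$ becomes elementary when the Hölder norm is taken *inside* the sum over frequencies.

## 2. Well-posedness

In this section we assume $s\ge\frac12$ and $(D_s)$, and prove (a).

### An integral

Let $I=[t_0,t_0+T]$ with $0<T\le1$. For $f:I\to\mathbb C$ put

$$
[f]=\sup_{t\ne t'}\frac{|f(t)-f(t')|}{|t-t'|^{1/2}},\qquad \|f\|_E=\sup|f|+T^{1/2}[f].
$$

The functions of finite norm form a Banach space $E$, and $\|fg\|_E\le\|f\|_E\|g\|_E$. The next lemma is a form of the classical decay estimate for Fourier coefficients of Hölder functions.

**Lemma 3.** *For $h\in\mathbb R$ and $f\in E$, the function $g(t)=\int_{t_0}^te^{ih\tau}f(\tau)\,d\tau$ satisfies*

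$$
\|g\|_E\le6\,T^{1/2}\langle h\rangle^{-1/2}\|f\|_E .
$$

*Proof.* Since $g(t_0)=0$, we have $\|g\|_E\le2T^{1/2}[g]$. So it suffices to show $[g]\le(2\pi/\langle h\rangle)^{1/2}\|f\|_E$. This is clear for $|h|\le1$.

For $|h|>1$ let $P=2\pi/|h|$. Cut a subinterval of $I$ of length $\ell$ into at most $\ell/P$ full periods and a remainder of length at most $\min(P,\ell)\le(P\ell)^{1/2}$. On a full period $e^{ih\tau}$ has mean zero, so we may subtract from $f$ its value at the left endpoint. Each period then contributes at most $P^{3/2}[f]$. The integral over the subinterval has modulus at most

$$
\ell P^{1/2}[f]+(P\ell)^{1/2}\sup|f|\le(P\ell)^{1/2}\|f\|_E. \qquad\square
$$

### A sum

For a triple in $\Gamma$, let $N$ and $L$ be the largest and the smallest of $\langle k\rangle,\langle m\rangle,\langle n\rangle$. If $L=\langle k\rangle$, then $Q=-3\alpha N^2+O(NL)$. Otherwise $Q=(1-\alpha)N^2+O(NL)$. Since $\alpha\ne0,1$, there is $\delta>0$ such that every triple satisfies

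$$
|Q|\ge\delta N^2\qquad\text{or}\qquad L\ge\delta N. \tag{3}
$$

In the next lemma, $j$ is the output frequency in one of the two equations.

**Lemma 4.** *Let $(j,l)$ stand for either $(k,m)$ or $(m,k)$, and put*

$$
W=\frac{j^2\langle j\rangle^{2s}}{\langle l\rangle^{2s}\langle n\rangle^{2s}\langle H\rangle}.
$$

*The sum of $W$ over the triples in $\Gamma$ with a given value of $j$ is bounded uniformly in $j$.*

*Proof.* Let $\mu=\min(\langle l\rangle,\langle n\rangle)$. Since $\langle j\rangle\le2\max(\langle l\rangle,\langle n\rangle)$, we have $W\lesssim j^2\mu^{-2s}\langle H\rangle^{-1}$.

In the first case of (3), $\langle H\rangle\gtrsim|k|N^2\ge\mu j^2$, whether $k=j$ or $k=l$. Hence $W\lesssim\mu^{-1-2s}\le\mu^{-2}$.

In the second case, $W\lesssim|k|^{2-2s}/\langle kQ\rangle$. This is $O(1)$ by $(D_s)$, and it is at most $1/|Q|$ because $s\ge\frac12$. Thus in both cases

$$
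W\lesssim\langle l\rangle^{-2}+\langle n\rangle^{-2}+\langle Q\rangle^{-1}.
$$

Fix $j$. Either of $l,n$ determines the triple, so the first two terms have bounded sums. Also $Q$ is a quadratic polynomial in $n$, with leading coefficient $-3\alpha$ if $j=k$ and $1-\alpha$ if $j=m$. Let $x_1,x_2$ be the real parts of its roots. Then $|Q|\gtrsim\min_i|n-x_i|^2$, so

$$
\sum_n\langle Q\rangle^{-1}\lesssim\sum_n\big(\langle n-x_1\rangle^{-2}+\langle n-x_2\rangle^{-2}\big)\lesssim1. \qquad\square
$$

### The contraction

Take $I=[0,T]$ and write

$$
u=\sum_{k\ne0}a_k(t)e^{i(kx+k^3t)},\qquad v=\sum_mb_m(t)e^{i(mx+\omega(m)t)},\qquad z=(a,b).
$$

We identify the data $\varphi$ with its Fourier coefficients. A pair $(u,v)\in C(I;\mathcal H^s)$ solves (1) in distributions, with data $\varphi$, exactly when

$$
z=\varphi+B(z,z),\qquad B\big((a,b),(\tilde a,\tilde b)\big)=\big(U(b,\tilde b),V(a,\tilde b)\big), \tag{4}
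$$

where

$$
U(f,g)_k(t)=-\frac{ik}2\sum_{\Gamma,\ k\text{ fixed}}\int_0^te^{-iH\tau}f_m\,g_n\,d\tau,
$$

$$
V(f,g)_m(t)=-im\sum_{\Gamma,\ m\text{ fixed}}\int_0^te^{iH\tau}f_k\,g_{-n}\,d\tau .
$$

Let $X$ be the complex Banach space with norm

$$
\|z\|_X^2=\sum_{k\ne0}\langle k\rangle^{2s}\|a_k\|_E^2+\sum_m\langle m\rangle^{2s}\|b_m\|_E^2 .
$$

Data, viewed as constant functions of time, satisfy $\|\varphi\|_X=\|\varphi\|_{\mathcal H^s}$. The map $z\mapsto(u,v)$ is bounded from $X$ to the complexification of $C(I;\mathcal H^s)$; continuity in time follows by dominated convergence.

Let $F$ be $U(f,g)$ or $V(f,g)$. Lemma 3, applied to each term, gives

$$
\langle j\rangle^s\|F_j\|_E\le6T^{1/2}\sum_{\Gamma,\ j\text{ fixed}}W^{1/2}\cdot\langle l\rangle^s\|f_l\|_E\cdot\langle n\rangle^s\|g_{\pm n}\|_E .
$$

Apply Cauchy–Schwarz and Lemma 4, then square and sum over $j$. Each pair $(l,n)$ occurs at most once, so

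$$
\|B(z,\tilde z)\|_X\le C_0T^{1/2}\|z\|_X\|\tilde z\|_X, \tag{5}
$$

with $C_0=C_0(\alpha,\beta,s)$.

Let $T\le\min\{1,(8C_0r)^{-2}\}$ and $\|\varphi\|_{\mathcal H^s}<r$. By (5), the map $z\mapsto\varphi+B(z,z)$ sends the closed ball of radius $2r$ in $X$ into itself, with Lipschitz constant at most $\frac12$. Its iterates starting from $0$ are continuous polynomials in $\varphi$, and they converge uniformly on the complex ball $\|\varphi\|_{\mathcal H^s}<r$. The fixed point is therefore analytic in $\varphi$. Real data give real solutions, since $H$ is odd and so the iteration preserves $a_{-k}=\overline{a_k}$ and $b_{-m}=\overline{b_m}$.

The solution is unique in all of $X$. Indeed, (5) holds on every subinterval, with $T$ replaced by its length, and restriction does not increase norms. So two solutions with the same data agree on successive intervals of a fixed small length. Smooth solutions have $z\in X$, so the map $\Phi$ just constructed is a solution map. This proves (a), with the stated lifespan.

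*Remark.* The map $\Phi$ is the unique continuous extension of the classical flow. For smooth $\varphi$, the map $y\mapsto\Phi(\varphi)(\cdot+y)=\Phi(\varphi(\cdot+y))$ is smooth with values in $C(I;\mathcal H^s)$. Hence $\Phi(\varphi)$ is smooth in $x$, and then in $t$ by (1).

## 3. Necessity

We now let $s$ be any real number and complete the proof of Theorem 1.

### Nearly resonant triples

We have $c_1+c_2=1$ and $c_1c_2=(\alpha-1)/(3\alpha)$. With $y=m-c_1k$, this gives

$$
Q=\beta-3\alpha(m-c_1k)(m-c_2k)=\beta-\alpha Rky-3\alpha y^2. \tag{6}
$$

By Dirichlet's theorem there are integers $m,k$, with $k$ arbitrarily large, such that $|y|\le1/k$. (If $c_1$ is rational, take $y=0$.) So for $A=1+|\beta|+\alpha R+3\alpha$, the set

$$
\Gamma_*=\{(k,m,n)\in\Gamma:|Q|\le A\}
$$

contains triples with arbitrarily large $|k|$. By (3), $|k|\sim\langle m\rangle\sim\langle n\rangle$ on $\Gamma_*$.

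On $\Gamma_*$ we have $\langle H\rangle\le A|k|$, and off $\Gamma_*$ we have $\langle H\rangle\ge|k|$. Consequently

$$
|k|^{2-2s}\lesssim\langle H\rangle\ \text{ on }\Gamma_*\quad\Longrightarrow\quad s\ge\tfrac12\ \text{ and }\ (D_s). \tag{7}
$$

In particular $(D_s)$ forces $s\ge\frac12$, so Section 2 proves (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is trivial.

### Derivatives at the origin

Suppose that $\Phi$ is a $C^p$ solution map near $0$ in $\mathcal H^s$. We may assume $T\le1$. Constants may now depend on $T$ and $\Phi$.

Let $\psi$ be a real trigonometric polynomial. Condition $(D_1)$ always holds. So for small $\varepsilon$, Section 2 gives a smooth solution on $[0,T]$ with data $(0,\varepsilon\psi)$, analytic in $\varepsilon$. By (4),

$$
a=\varepsilon^2U(\psi,\psi)+O(\varepsilon^4),\qquad b=\varepsilon\psi+\varepsilon^3V(U(\psi,\psi),\psi)+O(\varepsilon^4).
$$

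These expansions identify the derivatives of $\Phi$ at $0$, up to the linear flow, which is an isometry of $\mathcal H^s$. The derivative $D^p\Phi(0)$ is a bounded symmetric multilinear map, and $U$ is symmetric. By polarization, for $0\le t\le T$,

$$
\|U(\psi_1,\psi_2)(t)\|_{H^s}\lesssim\|\psi_1\|_{H^s}\|\psi_2\|_{H^s}\qquad\text{if }p=2, \tag{8}
$$

$$
\Big\|\sum_{\rm cyclic}V(U(\psi_1,\psi_2),\psi_3)(t)\Big\|_{H^s}\lesssim\prod_{i=1}^3\|\psi_i\|_{H^s}\qquad\text{if }p=3. \tag{9}
$$

By multilinearity these bounds extend to complex trigonometric polynomials.

### Proof that (b) implies (c)

Take $(k,m,n)\in\Gamma_*$ and apply (9) to $e^{imx},e^{inx},e^{-inx}$. Since $U(e^{inx},e^{-inx})=0$, only two terms remain. At time $T$, the $m$-th coefficient of their sum is

$$
-\frac m2\Big(kJ\big(H(m,n)\big)+(m-n)J\big(H(m,-n)\big)\Big), \tag{10}
$$

where

$$
J(h)=\int_0^T\!\!\int_0^te^{ih(t-\tau)}\,d\tau\,dt=\frac{1+ihT-e^{ihT}}{h^2},\qquad J(0)=\frac{T^2}2 .
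$$

The function $J$ is continuous. It has no real zero, because $|1+ihT|>1$ for $h\ne0$. Also $|hJ(h)|\to T$ as $|h|\to\infty$. Hence $|J(h)|\sim\langle h\rangle^{-1}$.

Let $|k|$ be large, so that $|m|\sim|n|\sim|k|$. The first term in the bracket of (10) has size comparable to $|k|/\langle H\rangle\ge1/A$. For the second, note that

$$
Q(m,-n)=Q(m,n)-(4+2\alpha)mn
$$

has size comparable to $k^2$. Since $H(m,-n)=(m-n)Q(m,-n)$, the second term is $O(k^{-2})$; it vanishes if $m=n$. So the first term dominates, and (9) gives

$$
|k|^s\,\frac{k^2}{\langle H\rangle}\lesssim|k|^{3s}.
$$

This inequality is trivial for bounded $|k|$, so it holds on all of $\Gamma_*$. Now (7) gives $(D_s)$.

### The $C^2$ statement

Take $(k,m,n)\in\Gamma_*$ and apply (8) to $e^{imx},e^{inx}$ at time $t=T/\langle H\rangle$. On $[0,t]$ we have $\cos(H\tau)\ge\frac12$, so the $k$-th coefficient has modulus at least $|k|t/4$. Thus $|k|^{1-s}\lesssim\langle H\rangle$ on $\Gamma_*$, and (7) gives $(D_{(1+s)/2})$. This completes the proof of Theorem 1. $\square$

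## 4. The thresholds

We prove Theorem 2. Its first two assertions follow from Theorem 1, because $(D_s)$ is trivial for $s\ge1$. The set $S$ is a half-line, because $(D_s)$ weakens as $s$ grows.

Let $\frac12\le s<1$ and $\theta=2s-1\in[0,1)$. Since $|k|^{2-2s}\to\infty$, condition $(D_s)$ is equivalent to

$$
|Q|\gtrsim|k|^{-\theta}\quad\text{for all triples with }|k|\text{ sufficiently large}. \tag{11}
$$

If $\alpha$ is rational with denominator $q$, then $Q\in\beta+q^{-1}\mathbb Z$, so the nonzero values of $Q$ stay away from $0$. Also $Q$ has at most two zeros for each $k$. Hence, for rational $\alpha$,

$$
S=\begin{cases}[1,\infty)&\text{if $Q$ has infinitely many zeros on }\Gamma,\\ [\frac12,\infty)&\text{otherwise.}\end{cases} \tag{12}
$$

**(i)** Here $Q=\beta-3(m-n)^2$. Apply (12).

**(ii)** Here $\alpha=12/(R^2+3)$, $c_1$ and $c_2$ are rational. By (6), $Q=0$ means that the numbers $m-c_1k$ and $m-c_2k$, which have a fixed denominator, have product $\beta/(3\alpha)\ne0$. There are finitely many such pairs of numbers. Each pair determines $(k,m)$, since $c_1\ne c_2$. Apply (12).

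**(iii)** Put

$$
\Delta=k^2\Big(c_1-\frac mk+\frac\lambda{k^2}\Big)=\lambda-ky .
$$

Then $c_1$ has $\lambda$-biased type $\theta$ exactly when (11) holds with $\Delta$ in place of $Q$. By (6), $Q=\alpha R\Delta-3\alpha y^2$. Therefore

$$
Q=\alpha R\Delta+O(k^{-2})\qquad\text{whenever }y=O(1/|k|), \tag{13}
$$

and this error is $o(|k|^{-\theta})$.

Suppose that (11) holds for $Q$. To prove it for $\Delta$ we may assume $|\Delta|\le1$. Then $y=O(1/|k|)$, and (13) applies.

Suppose conversely that it holds for $\Delta$. To prove it for $Q$ we may assume $|Q|\le1$. Exchanging $m$ and $n$ preserves $k$ and $Q$ and exchanges $|m-c_1k|$ with $|m-c_2k|$. So we may also assume $|y|\le|m-c_2k|$. Then $|m-c_2k|\ge R|k|/6$, and (6) gives $y=O(1/|k|)$. Again (13) applies.

Finally, $\Delta$ is bounded along the Dirichlet pairs of Section 3. So $c_1$ has no negative $\lambda$-biased type, and $\nu_\lambda(c_1)\ge0$.

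**(iv)** Write $Q=k^2+\beta-\alpha(m^2-mn+n^2)$, and note that $m^2-mn+n^2\sim N^2$. Fix $\beta$ and $\theta\in(0,1)$. For a given triple, the set of $\alpha$ with $|Q|<N^{-\theta}$ has measure at most an absolute constant times $N^{-2-\theta}$. This is summable over $\Gamma$. By Borel–Cantelli, for almost every $\alpha$ we have $|Q|\ge N^{-\theta}$ for all but finitely many triples. When $|Q|\le1$ we have $N\sim|k|$ by (3), so (11) follows. Now take $\theta=\frac12,\frac13,\dots$. $\square$

### The sign of the mean matters

Let $\alpha=2$, so that $R=\sqrt3$ and

$$
Q=\beta-\big((m-2n)^2-3n^2\big).
$$

The equation $x^2-3n^2=1$ has infinitely many integer solutions, given by the powers of $2+\sqrt3$. The equation $x^2-3n^2=-1$ has none, by reduction modulo $3$. By (12),

$$
S=[1,\infty)\ \text{ for }\beta=1,\qquad S=[\tfrac12,\infty)\ \text{ for }\beta=-1 .
$$

By (2), the index printed in [WY] equals $\max\{\nu_\lambda(c_1),\nu_{-\lambda}(c_1)\}$, which is even in $\beta$. Part (iii) with $\beta=1$ therefore gives $s_{2,-1}=s_{2,1}\ge1$. The printed Theorem 1.5 of [WY] would then exclude $C^3$ well-posedness at $(\alpha,\beta)=(2,-1)$ for every $s<1$. In fact the system is analytically well-posed there for all $s\ge\frac12$, so the sign correction in Section 1 is necessary.
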